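# A short proof of the two-time law of the stationary KPZ fixed point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rahman (2025) expressed the two-time law of the KPZ fixed point with Brownian initial data as a contour integral of a derivative of $\det(I+A(\theta))\,T(\theta)$, where $A$ is Johansson's two-time kernel and $T$ is a scalar. We give a short proof that assumes no earlier multi-time formula. We compute the integrated two-time distribution function of stationary TASEP as a bordered determinant, and take one limit by dominated convergence. The proof also corrects the statement: the printed $T$ omits terms, and we show that the printed formula is false.

## 1. Introduction

### 1.1 Known results

Let $\mathcal L$ be the directed landscape [4], and let $B$ be an independent two-sided Brownian motion with $\mathbb E B(y)^2=2|y|$. The stationary KPZ fixed point [14, 15] is
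$$H(x,t)=\sup_y\{B(y)+\mathcal L(y,0;x,t)\}.$$

Its one-point law is due to Baik and Rains [3] and Ferrari and Spohn [6], and its fixed-time law to Baik, Ferrari and Péché [1]. Laws at several times are known for narrow-wedge [7, 8, 13], flat [13], half-Brownian [9, 12] and compactly supported [10] initial data, and in the periodic setting [2].

For $H$ itself, the only derivation of the two-time law that I know is Rahman's [16, Theorem 1]. It has four stages.

1. It quotes the two-time formula for inhomogeneous geometric last passage percolation from [9].
2. It takes a scaling limit with boundary parameters $\alpha,\beta>0$, using steepest descent estimates from [8].
3. It removes a corner weight, using Laplace transforms and tail bounds.
4. It takes the singular limit $\alpha,\beta\to0$ of Fredholm determinants.

The last two stages alone take eleven lemmas and three propositions.

### 1.2 The theorem

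Every contour integral below includes the factor $1/(2\pi\mathrm i)$, and $\Gamma_d$ is the upward line $\operatorname{Re}z=d$. Fix $0<t_1<t_2$ and real $x_1,x_2,h_1,h_2$. For any such pair write $\Delta_1t=t_1$, $\Delta_2t=t_2-t_1$, and so on. Put
$$G_k(z)=\exp\big(\tfrac13\Delta_kt\,z^3+\Delta_kx\,z^2-\Delta_kh\,z\big),\qquad k=1,2.$$
Fix $\mu>1+\max_k|\Delta_kx|/\Delta_kt$. The numbers $d,d'$ will always be at least $\mu-1$. Then $G_k$ has Gaussian decay on $\Gamma_d$, and $1/G_k$ has Gaussian decay on $\Gamma_{-d}$.

For $u,v\in\mathbb R$ and $\operatorname{Re}z\ge0$ define
$$\phi_u(z)=G_1(z)\int_{\Gamma_{-d}}\frac{e^{-u\zeta}\,d\zeta}{G_1(\zeta)(z-\zeta)},\qquad \phi_u^-(z)=\mathbf 1_{u>0}\,e^{-uz},$$
$$\psi_v(z)=G_2(z)\int_{\Gamma_{-d}}\frac{e^{v\zeta}\,d\zeta}{G_2(\zeta)(z-\zeta)},\qquad \psi_v^-(z)=\mathbf 1_{v\le0}\,e^{vz}.$$
Adjoin one more index $*$, with
$$\phi_*=G_1/z,\qquad \psi_*=G_2/z,\qquad \phi_*^-=\psi_*^-=1/z.$$
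For $u,v\in\mathbb R\cup\{*\}$ define the kernels
$$A_1=\int_{\Gamma_d}\phi_u\psi_v^-\,dz,\quad A_2=\int_{\Gamma_d}\phi_u^-\psi_v\,dz,\quad A_3,A_4=\int_{\Gamma_d}dz\int_{\Gamma_{d'}}dw\,\frac{\phi_u(z)\psi_v(w)}{z-w},\tag{1}$$
with $d<d'$ in $A_3$ and $d>d'$ in $A_4$. For real $u,v$ these are the four kernels of [16, Definition 1], without the factor $e^{\mu(v-u)}$. For $\theta\ne0$ set
$$K=\theta(A_2-A_1+A_3)+(A_1-A_2-A_4).\tag{2}$$
For real $u,v$ put
$$\begin{aligned}
A(u,v)&=e^{\mu(v-u)}\,\theta^{-\mathbf 1_{u\le0}}\,K(u,v),\\
b(u)&=e^{-\mu u}\,\theta^{-\mathbf 1_{u\le0}}\big[K(u,*)+\theta\phi_u(0)+(1-\theta)\mathbf 1_{u>0}\big],\\
c(v)&=e^{\mu v}\,\theta^{-1}\big[K(*,v)+\psi_v(0)+(\theta-1)\mathbf 1_{v\le0}\big],\\
\kappa&=h_1+\theta^{-1}\big[h_2-h_1-K(*,*)\big].
\end{aligned}$$
Finally, with $\langle f,g\rangle=\int fg$, let
$$T(\theta)=\kappa+\langle c,(I+A)^{-1}b\rangle .$$

We will see that $A=A(\theta)$ is trace class on $L^2(\mathbb R)$, and that $I+A$ is invertible for $\theta$ outside a discrete subset of $\mathbb C\setminus\{0\}$. By Schur's formula,
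$$\det(I+A)\,T=\mathcal D:=\det\begin{pmatrix}I+A&b\\-c&\kappa\end{pmatrix}_{L^2(\mathbb R)\oplus\mathbb C}.\tag{3}$$
The right side is holomorphic in $\theta\neq0$ and in $h_1,h_2$, so it defines the product at the exceptional $\theta$ too.

**Theorem.** *For all $0<t_1<t_2$, all real $x_1,x_2,h_1,h_2$ and every $r>1$,*
$$\mathbb P\big(H(x_1,t_1)\le h_1,\ H(x_2,t_2)\le h_2\big)=\oint_{|\theta|=r}\frac{(\partial_{h_1}+\partial_{h_2})\big[\det(I+A(\theta))\,T(\theta)\big]}{\theta-1}\,d\theta .$$

We write $F(h_1,h_2)$ for the probability on the left.

### 1.3 What is new

This is Theorem 1 of [16], over its full range of parameters, with two misprints repaired and with $T$ corrected. The statement cannot be proved exactly as printed, because it is false; Section 5 shows this. References to [16] are to the arXiv text of April 2025. Its second theorem, a reformulation of the narrow-wedge formula of [8], is a separate result and is not treated here.

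The proof rests on two observations.

* **One can work directly at stationarity.** After summing over translations, stationary TASEP becomes a finite TASEP with equal rates, with one exponential weight at the start and one at the end. These give the last row and column of (3). No boundary parameters, tail bounds or second limit are needed.
* **Observing a particle at an intermediate time preserves the determinantal form, for a reason of supports** (Lemma 1(c)). This argument takes a few lines and replaces the iterated summation by parts of [7, 9].

The resulting finite formula is derived from the jump rules, and its limit needs a single estimate on a circle (Lemma 3).

Several ingredients are borrowed. The determinant in Lemma 1 is Schütz's [17]. The counting variable $\theta$, the telescoping sum in Lemma 1(d), and the separation of poles into two groups follow Johansson [7] and Johansson and Rahman [8, 9]. Summing over translations is a degenerate form of the shift argument of [3, 6].

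### 1.4 The two inputs

In TASEP, particles at positions $\dots>X_0(\tau)>X_1(\tau)>\cdots$ in $\mathbb Z$ jump one step right at rate 1 unless blocked. Start with $X_0(0)=0$ and with every other site occupied independently with probability $1/2$. We use two standard results.

**(I) Burke's theorem** [11, Corollary VIII.4.9]. The process $X_0$ is a Poisson process of rate $1/2$.

**(II) Convergence of TASEP** [14, Theorem 3.13]; see [5, §16.1] for the locally uniform topology. Let $\mathsf h_\tau(a)=-a-2\max\{j:X_j(\tau)\ge a\}$ be the height function. As $\varepsilon\to0$, the functions
$$x\mapsto\varepsilon\big[\mathsf h_{2t\varepsilon^{-3}}(2x\varepsilon^{-2})+t\varepsilon^{-3}\big],\qquad t=t_1,t_2,$$
converge jointly in law, locally uniformly, to $H(\cdot,t)$.

Accordingly, choose times $\tau_k$ and integers $n_k,a_k$ with
$$\tau_k=2t_k\varepsilon^{-3},\qquad \varepsilon^2a_k/2\to x_k,\qquad \varepsilon(\tau_k/2-2n_k-a_k)\to h_k .\tag{4}$$
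The event $X_n(\tau)\ge a$ is the event $\mathsf h_\tau(a)\le-2n-a$. So, if neither $h_k$ is an atom of $H(x_k,t_k)$,
$$\mathbb P\big(X_{n_k}(\tau_k)\ge a_k,\ k=1,2\big)\to F(h_1,h_2).\tag{5}$$
Input (II) serves only to identify the limit with $H$. The proof in [16] needs the corresponding statement for last passage percolation.

## 2. A determinant for stationary TASEP

Write $n=n_1$ and $N=n_2$. For small $\varepsilon$ we have $0<n<N$. We will compute
$$S=\sum_{m\ge1}\mathbb P\big(X_n(\tau_1)\ge a_1+m,\ X_N(\tau_2)\ge a_2+m\big).$$

Let $W=\{y\in\mathbb Z^{N+1}:y_0>\dots>y_N\}$. Let $Y$ be TASEP with only the particles $0,\dots,N$, all of rate 1.

Particle 0 is unaffected by the particles behind it. So by (I), $(X_0,\dots,X_N)$ evolves like $Y$, except that its leader has rate $1/2$. On $[0,\tau_2]$ this change of rate has density $e^{\tau_2/2}\,2^{Y_0(0)-Y_0(\tau_2)}$.

In the $m$th term of $S$, translate the system $m$ steps to the left. The initial gaps are independent and geometric, so the system then starts at $y\in W$ with probability $2^{y_N-y_0}\mathbf 1_{y_0=-m}$. Hence
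$$S=e^{\tau_2/2}\sum_{y\in W}2^{y_N}\mathbf 1_{y_0<0}\;\mathbb E_y\big[2^{-Y_0(\tau_2)};\ Y_n(\tau_1)\ge a_1,\ Y_N(\tau_2)\ge a_2\big].\tag{6}$$

Consider sequences on $\mathbb Z$ that grow at most polynomially at $-\infty$ and decay faster than every exponential at $+\infty$. This class is preserved by the operators
$$\nabla f(y)=f(y+1)-f(y),\qquad \nabla^{-1}f(y)=-\sum_{y'\ge y}f(y'),$$
$$P_\tau f(y)=e^{-\tau}\sum_{m\ge0}\frac{\tau^m}{m!}f(y-m),\qquad \chi f(y)=\theta^{\mathbf 1_{y\ge a_1}}f(y).$$
For a column vector $f=(f_0,\dots,f_N)^{\mathsf T}$ of such sequences, define a weight on $W$ by
$$U_f(y)=\det\big[f(y_0),\ \nabla f(y_1),\ \dots,\ \nabla^Nf(y_N)\big].$$
The next lemma carries out each operation in (6) on weights of this form.

**Lemma 1.**

(a) *If $f_i(y)=\binom yi\mathbf 1_{y<0}$ for $i<N$ and $f_N(y)=2^y\mathbf 1_{y<0}$, then $U_f(y)=2^{y_N}\mathbf 1_{y_0<0}$.*

(b) *Running $Y$ for time $\tau$ takes the weight $U_f$ to $U_{P_\tau f}$.*

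(c) *For $r>1$,*
$$\mathbf 1_{y_n\ge a_1}\,U_f(y)=\oint_{|\theta|=r}\frac{U_{\nabla^{-n}\chi\nabla^nf}(y)}{\theta^{n+1}(\theta-1)}\,d\theta .$$

(d) *For $a\in\mathbb Z$,*
$$\sum_{y\in W,\ y_N\ge a}2^{-y_0}U_f(y)=\det\Big[f(a),\ \dots,\ \nabla^{N-1}f(a),\ \sum_{y\ge a}2^{-y}f(y)\Big].$$

*Proof.* (a) If $y_0\ge0$, the first column vanishes. Otherwise $y_j+j<0$ for all $j$, so the cutoff plays no role. Since $\nabla\binom yi=\binom y{i-1}$ and $\nabla2^y=2^y$, the matrix is triangular with diagonal $1,\dots,1,2^{y_N}$.

(b) Extend $U=U_{P_\tau f}$ to $\mathbb Z^{N+1}$ by the same formula. It satisfies
$$\partial_\tau U(y)=\sum_j\big[U(y-\mathbf e_j)-U(y)\big].$$
The forward equation of $Y$ is the same equation without the terms for which $y_j-1=y_{j+1}$. Such a term is a determinant whose columns $j$ and $j+1$ are $\mp\nabla^{j+1}P_\tau f(y_{j+1})$, so it vanishes. The generator is bounded in every polynomially weighted supremum norm, so the forward equation has only one solution of polynomial growth.

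(c) Column $j$ of the numerator is $\nabla^{j-n}(\chi\nabla^nf)(y_j)$. For $j\le n$ it involves $\chi$ only at sites in $[y_j,\infty)\subset[y_n,\infty)$. For $j\ge n$ it involves $\chi$ only at sites in $[y_j,y_j+j-n]\subset(-\infty,y_n]$.

If $y_n\ge a_1$, columns $0,\dots,n$ therefore each carry a factor $\theta$. The only pole is at $\theta=1$, with residue $U_f(y)$.

If $y_n<a_1$, columns $n,\dots,N$ do not depend on $\theta$. The numerator is a polynomial of degree at most $n$, so the integrand is $O(\theta^{-2})$ at infinity and the integral is zero.

(d) Sum over $y_j\in[a,y_{j-1})$ for $j=N,N-1,\dots,1$ in turn. Column $j$ telescopes to $\nabla^{j-1}f(y_{j-1})-\nabla^{j-1}f(a)$. The first term equals column $j-1$ and can be dropped. Finally, sum over $y_0\ge a$ and move the first column to the end, which cancels the $N$ minus signs. ∎

Take $f$ from (a), and apply (b), (c), (b), (d) to (6). The $\theta$-integral only extracts coefficients of a polynomial, so it commutes with the sums, which converge absolutely. With $\tilde f=P_{\tau_2-\tau_1}\nabla^{-n}\chi\nabla^nP_{\tau_1}f$, we obtain
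$$S=\oint_{|\theta|=r}\frac{d\theta}{\theta^{n+1}(\theta-1)}\det\Big[\tilde f(a_2),\dots,\nabla^{N-1}\tilde f(a_2),\ e^{\tau_2/2}\sum_{y\ge a_2}2^{-y}\tilde f(y)\Big].\tag{7}$$

## 3. Evaluating the determinant by residues

### 3.1 Generating functions

Put $q=(1-z)/2$ and $R=(1+z)/(1-z)$. For $|q|>1$ let
$$\hat f(z)=-\sum_yf(y)q^y,\qquad\text{so that}\qquad f(y)=\oint_\infty\hat f(z)\,q^{-y}\frac{dz}{1-z},$$
where $\oint_\infty$ is taken over a large counterclockwise circle.

Under this transform, $\nabla$ becomes multiplication by $R$, and $P_\tau$ becomes multiplication by $e^{-\tau(1+z)/2}$. The operator $\chi$ becomes $q^{a_1}\Theta q^{-a_1}$, where $\Theta$ multiplies the entire part of a Laurent series (its nonnegative powers) by $\theta$. The sequences in Lemma 1(a) become
$$\hat f_i=\frac{2R^{-i}}{1+z}\quad(i<N),\qquad \hat f_N=\frac1z .$$

Define
$$g_k(z)=e^{-\Delta_k\tau\,z/2}\,R^{\Delta_kn}\,(1-z)^{-\Delta_ka},\qquad M(\Phi,\Psi)=\oint_\infty\Psi\cdot\Theta\Phi\;dz .$$
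The transform of $\tilde f_i$ is then $e^{-\tau_2/2}R^{-N}(1-z)^{a_2}\,g_2\,\Theta(g_1\hat f_i)$. So the $(i,j)$ entry in (7) is $M(g_1\hat f_i,\,g_2p_j)$, where
$$p_j=e^{-\tau_2/2}\,2^{a_2}\frac{R^{j-N}}{1-z}\quad(j<N),\qquad p_N=-\frac{R^{-N}}z .$$

### 3.2 Dual bases

Let $V$ be the span of $(1+z)^{-1},\dots,(1+z)^{-N}$. For $i,j<N$ we have $\hat f_i,p_j\in V$. The matrix
$$\operatorname{Res}_{-1}\big(g_1\hat f_i\cdot g_2p_j\big)=\operatorname{Res}_{-1}\frac{e^{-\tau_2(1+z)/2}\,q^{-a_2-1}R^{j-i}}{1+z}\qquad(i,j<N)$$
is triangular with unit diagonal. Hence these $g_1\hat f_i$ and $g_2p_j$ are bases of $g_1V$ and $g_2V$.

We may replace them by any two bases that are dual under the pairing $\operatorname{Res}_{-1}(\Phi\Psi)$, because the determinants of the two changes of basis then have product 1. Also $p_N+1/z\in V$, so a column operation replaces $p_N$ by $-1/z$.

Index the new bases by $\mathcal I=\{1-n,\dots,N-n\}$, and take
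$$\Phi_i(z)=g_1(z)\oint\frac{(1+\zeta)^{-i}\,d\zeta}{g_1(\zeta)(z-\zeta)},\qquad \Psi_j(z)=g_2(z)\oint\frac{(1+\zeta)^{j-1}\,d\zeta}{g_2(\zeta)(z-\zeta)}.\tag{8}$$
The contours run counterclockwise around $-1$ and leave $z$ and $1$ outside. The integrals are thus the principal parts at $-1$ of $(1+z)^{-i}/g_1$ and $(1+z)^{j-1}/g_2$.

Since $g_1$ and $g_2$ vanish at $-1$ to orders $n$ and $N-n$, these principal parts lie in $V$, and
$$\Phi_i=(1+z)^{-i}+O\big((1+z)^n\big),\qquad \Psi_j=(1+z)^{j-1}+O\big((1+z)^{N-n}\big).\tag{9}$$
Therefore $\operatorname{Res}_{-1}(\Phi_i\Psi_j)=\delta_{ij}$ for $i,j\in\mathcal I$, as required. With $\Phi_*=g_1/z$ and $\Psi_*=g_2/z$, formula (7) becomes
$$S=-\oint_{|\theta|=r}\frac{\det\big[M(\Phi_i,\Psi_j)\big]_{i,j\in\mathcal I\cup\{*\}}}{\theta^{n+1}(\theta-1)}\,d\theta .\tag{10}$$

### 3.3 The entries

These functions have poles only at $-1,0,1$. Write $\Phi^+$ for the principal part of $\Phi$ at $1$, and $\Phi^-$ for the sum of its principal parts at $-1$ and $0$. By (9) and $g_k(0)=1$,
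$$\Phi_i^-=\mathbf 1_{i>0}(1+z)^{-i},\qquad \Psi_j^-=\mathbf 1_{j\le0}(1+z)^{j-1},\qquad \Phi_*^-=\Psi_*^-=1/z .$$

Define $A_1^\circ,\dots,A_4^\circ$ and $K^\circ$ by (1) and (2), with $\Phi,\Psi$ in place of $\phi,\psi$. The lines are replaced by clockwise circles about $1$ of radius less than 1, and a line further to the right becomes a smaller circle.

**Lemma 2.** *We have $M(\Phi_i,\Psi_j)=K^\circ(i,j)+Z(i,j)$ on $(\mathcal I\cup\{*\})^2$, where for $i,j\in\mathcal I$*
$$\begin{aligned}
Z(i,j)&=\theta^{\mathbf 1_{i\le0}}\delta_{ij},& Z(i,*)&=\theta\Phi_i(0)+(1-\theta)\mathbf 1_{i>0},\\
Z(*,j)&=\Psi_j(0)+(\theta-1)\mathbf 1_{j\le0},\qquad& Z(*,*)&=\theta g_1'(0)+g_2'(0).
\end{aligned}$$

*Proof.* Drop the indices. Then $M$ is the sum of the residues at $-1,0,1$ of
$$\Psi\cdot\Theta\Phi=\Psi\big[\theta\Phi+(1-\theta)(\Phi^-+\Phi^+)\big].$$
Cauchy's formula gives
$$A_2^\circ=-\operatorname{Res}_1\Phi^-\Psi,\qquad A_3^\circ=\operatorname{Res}_1(\Phi-\Phi^+)\Psi,\qquad A_4^\circ=-\operatorname{Res}_1\Phi^+\Psi .$$
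So the residue at $1$ is $\theta A_3^\circ-A_4^\circ-(1-\theta)A_2^\circ$.

The rational function $\Phi^+\Psi^-$ is $O(z^{-2})$ at infinity, so its residues sum to zero. Writing $\operatorname{Res}_{-1,0}$ for the sum of the two residues, we get
$$\operatorname{Res}_{-1,0}\Phi^+\Psi=\operatorname{Res}_{-1,0}\Phi^+\Psi^-=-\operatorname{Res}_1\Phi^+\Psi^-=A_1^\circ .$$
Thus $M=K^\circ+Z$ with
$$Z=\operatorname{Res}_{-1,0}\Psi\big[\theta\Phi+(1-\theta)\Phi^-\big].$$

For $Z(i,j)$ there is no pole at $0$, and (9) gives the stated value. For $Z(i,*)$ and $Z(*,*)$ the zero of $g_2$ removes any pole at $-1$, and the stated values are the residues at $0$. For $Z(*,j)$ the residue at $0$ is $\Psi_j(0)$. Since $\Phi_*\Psi_j$ is regular at $-1$, the residue there is $(1-\theta)\operatorname{Res}_{-1}(\Psi_j^-/z)=(\theta-1)\mathbf 1_{j\le0}$. ∎

Absorb the factor $-\theta^{-n-1}$ in (10) by dividing the $n$ rows with $i\le0$ by $\theta$, and row $*$ by $-\theta$. This gives the exact formula
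$$\varepsilon S=\oint_{|\theta|=r}\frac{d\theta}{\theta-1}\det\begin{pmatrix}\delta_{ij}+\theta^{-\mathbf 1_{i\le0}}K^\circ(i,j)&\ \theta^{-\mathbf 1_{i\le0}}(K^\circ+Z)(i,*)\\[3pt] -\varepsilon\theta^{-1}(K^\circ+Z)(*,j)&\ -\varepsilon\theta^{-1}(K^\circ+Z)(*,*)\end{pmatrix}.\tag{11}$$
It already has the form of (3), entry by entry.

## 4. The limit

Let $\varepsilon\to0$ subject to (4). Constants $C$ do not depend on $\varepsilon$, $s$, $u$ or $v$. Parametrize circles by $|s|\le\pi/\varepsilon$ as follows:
$$\gamma_d:\ z=1-e^{-\varepsilon(d+\mathrm is)},\qquad\qquad \gamma_{-d}:\ z=e^{\varepsilon(-d+\mathrm is)}-1 .$$
The first runs clockwise about $1$, and the second counterclockwise about $-1$. On both, $|dz/ds|\le\varepsilon$. For fixed $s$ we have $z/\varepsilon\to\pm d+\mathrm is$ and $\varepsilon^{-1}dz/ds\to\mathrm i$.

**Lemma 3.** *We have $g_k(\varepsilon z)\to G_k(z)$ locally uniformly. For fixed $d\ge\mu-1$ and small $\varepsilon$, both $|g_k|$ on $\gamma_d$ and $|1/g_k|$ on $\gamma_{-d}$ are at most $Ce^{-s^2/C}$.*

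*Proof.* Write $t,x,h$ for $\Delta_kt,\Delta_kx,\Delta_kh$. By (4), $g_k=e^{-\sigma z}(1+z)^{\ell}(1-z)^{-\ell'}$ with
$$\sigma=t\varepsilon^{-3},\qquad \ell'-\ell=(2x+o(1))\varepsilon^{-2},\qquad \ell'+\ell=\sigma-(h+o(1))\varepsilon^{-1}.$$
The first claim follows from
$$\log g_k(z)=(\ell'+\ell-\sigma)z+\tfrac12(\ell'-\ell)z^2+\tfrac13(\ell'+\ell)z^3+O(\varepsilon^{-3}z^4).$$

On $\gamma_d$ put $\rho=e^{-\varepsilon d}$ and $\eta=\rho(1-\cos\varepsilon s)$, so that $\eta\ge\varepsilon^2s^2/C$. Then
$$|1-z|=\rho,\qquad \operatorname{Re}z=1-\rho+\eta,\qquad |1+z|^2=(2-\rho)^2+4\eta .$$
Using $\log(1+y)\le y$, we get
$$\log\Big|\frac{g_k(z)}{g_k(1-\rho)}\Big|\le-\eta\Big(\sigma-\frac{2\ell}{(2-\rho)^2}\Big)=-2\eta\,\varepsilon^{-2}\big(td+x+o(1)\big).$$
Here $td>|x|$, and $g_k(1-\rho)\to G_k(d)$. This proves the bound on $\gamma_d$. The bound on $\gamma_{-d}$ follows because $1/g_k(-z)$ is $g_k(z)$ with $\ell$ and $\ell'$ exchanged. ∎

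### 4.1 Convergence of the entries

Use $\gamma_\mu$ and $\gamma_{\mu+1}$ as the circles about $1$, and use $\gamma_{-d}$ in (8). These circles are at distance at least $\varepsilon/C$ from each other and from $0$.

For real $u,v$ put $i=\lceil u/\varepsilon\rceil$ and $j=\lceil v/\varepsilon\rceil$. On $\gamma_{-d}$ we have $|1+\zeta|^{-i}\le Ce^{du}$ and $|1+\zeta|^{j-1}\le Ce^{-dv}$. In each integral of (8), choose the better of $d=\mu\pm1$ and apply Lemma 3. For $z\in\gamma_\mu\cup\gamma_{\mu+1}\cup\{0\}$ this gives
$$|\Phi_i/g_1|+|\Phi_i^-|\le Ce^{\mu u-|u|},\qquad |\Psi_j/g_2|+|\Psi_j^-|\le Ce^{-\mu v-|v|}.\tag{12}$$
The bounds on $\Phi_i^-$ and $\Psi_j^-$ use only $|1+z|\ge1$ and $\mu>1$. For the index $*$, the corresponding bound is $|\varepsilon/z|\le C$ on the circles.

Fix $u,v$, and either fix $s$ or take $z=0$. By Lemma 3 and dominated convergence, $\Phi_i,\Phi_i^-,\Psi_j,\Psi_j^-$ tend to $\phi_u,\phi_u^-,\psi_v,\psi_v^-$, evaluated at $\lim z/\varepsilon$. On the circles, the same holds for the index $*$ after multiplication by $\varepsilon$.

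Each integration variable in $A_1^\circ,\dots,A_4^\circ$ carries a factor $g_1$ or $g_2$, so dominated convergence applies again. Both $dz$ and $dz\,dw/(z-w)$ contribute one factor of $\varepsilon$. Therefore
$$\varepsilon^{-1}K^\circ(i,j)\to K(u,v),\quad K^\circ(i,*)\to K(u,*),\quad K^\circ(*,j)\to K(*,v),\quad \varepsilon K^\circ(*,*)\to K(*,*).$$
Also $\varepsilon g_k'(0)\to-\Delta_kh$.

### 4.2 Convergence of the determinant

In (11), multiply row $i$ by $e^{-\mu\varepsilon i}$ and column $j$ by $e^{\mu\varepsilon j}$, for $i,j\in\mathcal I$. The determinant is unchanged, and the matrix takes the form
$$\begin{pmatrix}\delta_{ij}+\varepsilon A^\varepsilon(u,v)&b^\varepsilon(u)\\-\varepsilon c^\varepsilon(v)&\kappa^\varepsilon\end{pmatrix}.$$
Here $A^\varepsilon,b^\varepsilon,c^\varepsilon$ are step functions, set to zero for indices outside $\mathcal I$. By §4.1, $A^\varepsilon,b^\varepsilon,c^\varepsilon,\kappa^\varepsilon$ converge pointwise to $A,b,c,\kappa$. By (12), uniformly on $|\theta|=r$,
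$$|A^\varepsilon(u,v)|\le Ce^{-|u|-|v|},\quad |b^\varepsilon(u)|\le Ce^{-|u|},\quad |c^\varepsilon(v)|\le Ce^{-|v|},\quad|\kappa^\varepsilon|\le C.\tag{13}$$

The determinant equals the Fredholm series of the kernel $\left(\begin{smallmatrix}A^\varepsilon&b^\varepsilon\\-c^\varepsilon&\kappa^\varepsilon-1\end{smallmatrix}\right)$ on $\mathbb R\cup\{*\}$, where $*$ has unit mass. By (13) and Hadamard's inequality, its $m$th term is at most $C^mm^{m/2}/m!$. So the determinant converges boundedly to $\mathcal D$, and
$$\varepsilon S\to J(h_1,h_2):=\oint_{|\theta|=r}\frac{\mathcal D}{\theta-1}\,d\theta.\tag{14}$$

The same choice $d=\mu\pm1$, made on the vertical lines, gives (12) and (13) for the limiting objects. These bounds are locally uniform in $\theta\ne0$ and in complex $h_1,h_2$, so $\mathcal D$ is holomorphic in these variables. They also exhibit $A$ as a norm-convergent integral of rank-one operators, so $A$ is trace class.

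### 4.3 Proof of the theorem

Let $\lambda>0$, and lower both $a_k$ by $\lfloor\lambda/\varepsilon\rfloor$. In (4) this keeps $x_k$ and replaces $h_k$ by $h_k+\lambda$. It increases $S$ by
$$\sum_{0\le m<\lfloor\lambda/\varepsilon\rfloor}\mathbb P\big(X_{n_k}(\tau_k)\ge a_k-m,\ k=1,2\big).$$
Multiply by $\varepsilon$. A distribution has only countably many atoms, so (5), (14) and bounded convergence give
$$J(h_1+\lambda,h_2+\lambda)-J(h_1,h_2)=\int_0^\lambda F(h_1+s,h_2+s)\,ds .$$
Divide by $\lambda$ and let $\lambda\downarrow0$. Since $F$ is right-continuous, $F=(\partial_{h_1}+\partial_{h_2})J$. Differentiating under the integral in (14) proves the theorem. ∎

### 4.4 Invertibility

The proof never inverted $I+A$. To see that $T$ is separately defined outside a discrete set, it suffices to show that the holomorphic function $\det(I+A(\theta))$ is nonzero at $\theta=1$.

At that point $K=A_3-A_4=-\int_{\Gamma_d}\phi_u\psi_v\,dz$. Exchanging the order of the two factors and using Plancherel's theorem gives $\det(I+A(1))=\det(I-Q)_{L^2(\Gamma_d)}$, where
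$$Q(z,w)=\int_{\mathbb R}\psi_u(z)\phi_u(w)\,du=\int_{\Gamma_{-d}}\frac{G_2(z)G_1(w)\,d\zeta}{G_1(\zeta)G_2(\zeta)(z-\zeta)(w-\zeta)} .$$
Write $1/(w-\zeta)=\int_0^\infty e^{-y(w-\zeta)}dy$ and exchange factors again. The result is the Airy-kernel determinant $F_{\rm GUE}(t_2^{-1/3}h_2+t_2^{-4/3}x_2^2)$, which is positive.

## 5. Comparison with the printed formula

This section is not needed for the proof. Our $x_k$ and $h_k$ are $t_k^{2/3}x_k$ and $t_k^{1/3}\xi_k$ in the notation of [16]. Our theorem differs from the printed one in three ways.

1. The printed event and derivatives omit these powers of $t_k$.
2. The printed $A(\theta)$ has $+A_4$. Theorem 5 of [16], from which it is derived, has the minus sign, as in (2).
3. In place of $T$, [16] has the following quantity, given here in the form used in its proof:
$$T_{\rm R}=h_1+\langle g_{\rm R},(I+A)^{-1}Af_{\rm R}\rangle,\qquad f_{\rm R}(u)=\theta^{\mathbf 1_{u>0}}e^{-\mu u},\quad g_{\rm R}(v)=\mathbf 1_{v\le0}\,e^{\mu v}.$$

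The first two are misprints. The third is substantive. In [16, §4], rank-one terms of order $\alpha+\beta$ are put into an error term, although the determinant is later divided by $\alpha+\beta$.

**Proposition.** *The formula with $T_{\rm R}$ in place of $T$ is false, whether or not the two misprints are repaired.*

*Proof.* Take $t_1=1$, $t_2=2$, $x_1=0$, $x_2=-1$ and $h_1=h$. Moving the $\zeta$-contour to $\operatorname{Re}\zeta=\pm\frac12$ gives
$$|\psi_v(z)|\le C|G_2(z)|\,e^{-|v+h_2-h|/2},\qquad z\in\Gamma_d .$$
So the integral $Af_{\rm R}$ converges absolutely. The product $\det(I+A)T_{\rm R}$ is again a bordered determinant, so the choice of $r>1$ does not matter.

Let $h_2\to\infty$. On $\Gamma_d$, $|G_2|$ carries the factor $e^{-dh_2}$. Hence the contributions of $A_2,A_3,A_4$ tend to zero, in trace norm for $A$ and in $L^2$ for $Af_{\rm R}$. The remaining kernel $A_1(u,v)$ vanishes for $v>0$, so only its block $u,v\le0$ matters. Under $u\mapsto h-u$ this block is the Airy kernel $\mathsf K$ on $L^2(h,\infty)$. With $\nu=1-1/\theta$,
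$$\det(I+A)\,T_{\rm R}\to\det(I-\nu\mathsf K)\big(h-\nu\langle 1,(I-\nu\mathsf K)^{-1}\mathsf K1\rangle\big).$$
Since $\operatorname{Ai}(y)=O(e^{-\frac23y^{3/2}})$, the right side is $h+O(he^{-\frac43h^{3/2}})$ as $h\to\infty$, uniformly on $|\theta|=r$.

Suppose the formula held. Integrate it over a unit shift of both heights, and let $h_2\to\infty$. This gives
$$\int_0^1\mathbb P\big(H(0,1)>h+s\big)\,ds=O\big(he^{-\frac43h^{3/2}}\big).$$
The two misprints do not affect this conclusion, since $t_1=1$ and $A_4$ has dropped out.

On the other hand, $\mathcal L(\sqrt h,0;0,1)+h$ has the GUE Tracy–Widom law and is independent of $B$. Therefore
$$\mathbb P\big(H(0,1)>h\big)\ge\mathbb P\big(B(\sqrt h)>2h\big)\,\big(1-F_{\rm GUE}(0)\big)=e^{-(1+o(1))h^{3/2}},$$
a contradiction. ∎

The same limit gives a check on our formula. After the terms that are exponentially small in $h_2$ are discarded, $\mathcal D$ is holomorphic at $\theta=\infty$, and the $\theta$-integral evaluates it there. With $\mathsf a(y)=\int_y^\infty\operatorname{Ai}$, the result is
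$$\mathbb P\big(H(0,1)\le h\big)=\partial_h\Big[\det(I-\mathsf K)\Big(h+\int_h^\infty\mathsf a+\big\langle1-\mathsf a,\,(I-\mathsf K)^{-1}(\mathsf a-\mathsf K1)\big\rangle\Big)\Big].$$
This is the Baik–Rains law in the form given in [6, 1].
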